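\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Henselian domains of finite breadth and the classification of dp-finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
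We classify the dp-finite integral domains that contain an infinite field. They are exactly the domains of finite breadth whose integral closure is a dp-finite valuation ring and whose residue field is dp-finite. We also classify all dp-finite Noetherian domains and all NIP henselian local Noetherian domains. Assuming the henselianity conjecture, the latter are all the NIP Noetherian domains. These results come from a transfer theorem for henselian local domains of finite breadth. For NIP, this theorem needs a hypothesis on the value group: we construct a domain of finite breadth which interprets arithmetic, although its integral closure is an NIP valuation ring.
\end{abstract}

\section{Introduction}
All rings are commutative with $1$, and definability allows parameters. A structure is \emph{dp-finite} if it has finite dp-rank. We write $\tilde R$ for the integral closure of a domain $R$, and $\mm_R$ for the maximal ideal of a local ring $R$. A module has \emph{breadth} at most $n$ if each finite subset contains a subset of size at most $n$ generating the same submodule. The breadth of a ring is its breadth as a module over itself. Thus the domains of breadth $1$ are the valuation rings, among which we count fields.

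\subsection{Dp-finite domains}
Johnson classified dp-finite fields and valuation rings \cite{J6}. For general domains, d'Elb\'ee, Halevi and Johnson settled the case of dp-rank $1$ \cite{dEH,dEHJ}. In higher rank, Johnson \cite{J} found strong necessary conditions. A dp-finite domain is henselian and local. If its residue field is infinite, it has finite breadth and its integral closure is a definable valuation ring. We prove a converse.

\begin{theorem}\label{A}
Let $R$ be an integral domain containing an infinite field. Then $R$ is dp-finite if and only if all of the following hold:
\begin{enumerate}
\item $R$ has finite breadth.
\item $\tilde R$ is a dp-finite valuation ring (so $R$ is local).
\item The residue field of $R$ is dp-finite.
\end{enumerate}
\end{theorem}

By \cite{J6}, the last two conditions are algebraic. For a domain $R\supseteq\Qq$, the theorem says that $R$ is dp-finite exactly when it is henselian and local, it has finite breadth, and both its residue field and the value group of $\tilde R$ are dp-finite.

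\subsection{Noetherian domains}
The problem of classifying dp-finite and NIP Noetherian domains was posed in \cite{J}, and solved there in dp-rank $1$. We show that the restrictions found in \cite{J} are the only ones.

\begin{theorem}\label{B}
A Noetherian domain is dp-finite if and only if it is one of the following:
\begin{enumerate}
\item A dp-finite field.
\item A one-dimensional henselian local domain whose residue field is dp-finite of characteristic $0$.
\item A one-dimensional henselian local domain of characteristic $0$ with finite residue field.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
Let $R$ be a henselian local Noetherian domain, not a field. Then $R$ is NIP if and only if it has dimension $1$, characteristic $0$, and NIP residue field.
\end{theorem}

The \emph{henselianity conjecture} says that NIP valuation rings are henselian. It implies that NIP Noetherian domains are henselian and local \cite[Theorem~7.9]{J}. Under this conjecture, Theorem~\ref{C} therefore classifies all NIP Noetherian domains relative to NIP fields.

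We do not assume that $\tilde R$ is finite over $R$. For example, the theorems apply to the Noetherian rings cut out by derivations in the manner of Ferrand and Raynaud \cite{FR}.

\subsection{The transfer theorem}
Call a henselian local domain of finite breadth a \emph{henselian $W$-domain}. Its integral closure is a henselian valuation ring, whose value group we call the \emph{value group of $R$}. A \emph{component} of an ordered abelian group is a quotient of two adjacent convex subgroups. It is \emph{discrete} if it is isomorphic to $\Zz$. A valuation is \emph{finitely ramified} if it has mixed characteristic $(0,p)$ and the interval $[0,v(p)]$ is finite.

\begin{theorem}\label{main}
Let $R$ be a henselian $W$-domain with residue field $k$ and value group $\Gamma$.
\begin{enumerate}
\item Suppose $\tilde R$ has residue characteristic $0$ or is finitely ramified, and $\Gamma$ has finitely many discrete components. Then $R$ is NIP if and only if $k$ is NIP.
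\item Suppose $\tilde R$ is equicharacteristic or finitely ramified. Then $R$ is dp-finite if and only if $\tilde R$ and $k$ are dp-finite.
\end{enumerate}
\end{theorem}

For valuation rings of residue characteristic $0$, part (1) goes back to Delon \cite{Del} and needs no hypothesis on $\Gamma$. In higher breadth the hypothesis cannot be dropped.

\begin{theorem}\label{D}
There is a henselian $W$-domain with residue field $\Cc$ which interprets arithmetic, while its integral closure is NIP.
\end{theorem}

Here is the plan of the proof of Theorem~\ref{main}. As observed in \cite{J}, overrings of a domain of finite breadth are externally definable, so we are free to shrink $R$. In a saturated model, we shrink it to a ring built by finitely many pullbacks from valuation rings and \emph{dense subrings} of valuation rings (Sections~\ref{s:cut}--\ref{s:proof}). The definable sets of such a dense subring are traces of definable sets in a finite-dimensional algebra over a valued field (Section~\ref{s:dense}).

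The closest precedent for Section~\ref{s:dense} is Johnson's study of breadth $2$ topologies and their dp-rank $2$ examples \cite{J4}. The condition ``$\Zz$-less'', and the idea of solving lifting problems in saturated models through flatness of K\"ahler differentials, come from there. The trace argument is modeled on dense pairs \cite{vdD}. Section~\ref{s:coef} adapts the methods of Cohen \cite{Coh} and Kaplansky \cite{Kap}.

\begin{remark}
We do not settle the henselianity conjecture. Two kinds of non-Noetherian dp-finite domains also remain unclassified: those of mixed characteristic with infinite residue field, and those of infinite breadth, which necessarily have finite residue field.
\end{remark}

\section{Domains of finite breadth}
We write $\br_R(M)$ for the breadth of an $R$-module $M$.

\begin{fact}[{\cite[Section~2, Remark~3.1, Lemmas~4.1 and~4.3]{J}}]\label{breadth}
\leavevmode
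\begin{enumerate}
\item Breadth does not increase on passing to a subquotient or enlarging the ring of scalars. It is subadditive in short exact sequences and additive in direct sums.
\item If $R$ is a domain, then $\br_R(\Frac R)=\br(R)$. If this is finite, then $\tilde R$ is definable and is a finite intersection of valuation rings.
\item Every submodule of a definable module of finite breadth is externally definable. Naming externally definable sets preserves NIP and dp-rank.
\end{enumerate}
\end{fact}

A local domain is henselian if and only if every domain integral over it is local \cite[\S43]{Nag}. Hence being henselian and local passes in both directions along integral extensions of domains. So a domain $R$ of finite breadth is a henselian $W$-domain exactly when $\tilde R$ is a henselian valuation ring. This property is preserved under elementary equivalence.

Let $R$ be a henselian $W$-domain. Its primes form a chain, and each prime $\pp$ lies under a unique prime $\tilde\pp$ of $\tilde R$. For $\pp\subsetneq\qq$, put
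\[ R[\pp,\qq]=R_\qq/\pp R_\qq . \]
This is a henselian $W$-domain, since $\tilde R[\tilde\pp,\tilde\qq]$ is integral over it. The field $\Frac(\tilde R/\tilde\pp)$ is an $R_\pp$-subquotient of $\Frac R$, so its degree over $\Frac(R/\pp)$ is at most $\br(R)$. In particular, the value group of $R[\pp,\qq]$ has finite index in that of $\tilde R[\tilde\pp,\tilde\qq]$.

\begin{lemma}\label{nil}
Let $R$ be a henselian $W$-domain of breadth at most $n$, and let $N=n^2$.
\begin{enumerate}
\item Each element of $\tilde R$ satisfies a monic equation of degree $n$ over $R$.
\item $(R\cap a\tilde R)^N\subseteq aR$ for all non-zero $a\in R$.
\item $\pp^NR_\pp\subseteq R$ for every prime $\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\tilde R$, the finite module $R[x]$ has $n$ generators, so the determinant trick gives (1). If $x\in R\cap a\tilde R$, then (1) applied to $x/a$ gives $x^n\in aR$. Every finitely generated ideal inside $R\cap a\tilde R$ has $n$ generators, and (2) follows. For (3), note that $\pp\subseteq s\tilde R$ whenever $s\in R\setminus\pp$.
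\end{proof}

\begin{lemma}\label{mult}
If $R$ is a domain of finite breadth and $\pp$ is prime, then $\br(R)\ge\br(R_\pp)\br(R/\pp)$.
\end{lemma}
\begin{proof}
Let $m=\br(R_\pp)$. By Nakayama's lemma, $R_\pp$ has an ideal $J$ with $J/\pp J\cong\Frac(R/\pp)^m$. This is an $R$-subquotient of $\Frac R$ of breadth $m\br(R/\pp)$.
\end{proof}

\begin{lemma}\label{pull}
Let $S$ be a local domain of breadth at most $n$, and $I$ a non-zero proper ideal. Let $A\subseteq S/I$ be a subring with $\br_A(S/I)\le m$. Then the preimage $R\subseteq S$ of $A$ has breadth at most $nm$, and $\Frac R=\Frac S$.
\end{lemma}
\begin{proof}
Let $M$ be the ideal of $R$ generated by a finite set $X$. Then $M/IM$ is contained in $SM/IM$, a quotient of $(S/I)^n$. So at most $nm$ elements of $X$ generate $M$ modulo $IM$. As $I$ lies in the Jacobson radical of $R$, they generate $M$. The fraction fields agree because $I\ne0$.
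\end{proof}

\begin{lemma}\label{densefield}
Let $Q$ be a non-discrete Hausdorff topological ring, $A$ an open subring, and $F$ a dense subfield. Let $S=F\cap A$. Then $\Frac S=F$ and $\br(S)\le\br(A)$. An element of $F$ which is integral over $A$ is integral over $S$.
\end{lemma}
\begin{proof}
For $x\in F$, the open set $\{s\in A: s\neq0,\ sx\in A\}$ is non-empty, so it meets $F$. Thus $\Frac S=F$. The other claims follow once we show that $F\cap\sum Ax_i=\sum Sx_i$ for $x_1,\ldots,x_m\in F^\times$. Suppose $x=\sum a_ix_i\in F$. Replace $a_2,\ldots,a_m$ by nearby elements of $S$, and solve for $a_1$. The new $a_1$ lies in $F$, and it lies in $A$ by continuity.
\end{proof}

\section{Background on valued fields}
A local ring or valued field is \emph{enriched} if its residue field carries extra structure in a countable language. We use freely that NIP and dp-finiteness pass to interpretable structures.

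\begin{fact}\label{transfer}
\leavevmode
\begin{enumerate}
\item Let $F$ be an enriched henselian valued field. Suppose $F$ has residue characteristic $0$, or has characteristic $p$ and no finite extensions of degree divisible by $p$. If the enriched residue field is NIP, so is $F$ \cite{Del,JS}. If it and the value group are dp-finite, so is $F$ \cite{CS,Tou}.
\item A henselian discrete valuation ring of mixed characteristic is NIP if its residue field is NIP \cite{AJ}. It is dp-minimal if its residue field is finite \cite[Fact~1.12]{J}.
\end{enumerate}
\end{fact}
\noindent The fields of characteristic $p$ in (1) are algebraically maximal Kaplansky fields, which is the setting of the cited results.

The next fact is a standard consequence of elimination of field quantifiers \cite{Bas}.

\begin{fact}\label{qe}
Let $F$ be an enriched henselian non-trivially valued field of residue characteristic $0$. Every immediate henselian extension of $F$ is elementary. A definable subset of $F^m$ has empty interior if and only if it is not Zariski dense.
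\end{fact}

\begin{fact}[\cite{HH}]\label{oag}
An ordered abelian group $\Gamma$ is dp-finite if and only if $\Gamma/p\Gamma$ is finite for almost all primes $p$ and, for each $p$, there are only finitely many groups $\Delta+p\Gamma$ with $\Delta$ convex.
\end{fact}

The second condition bounds the length of chains of convex subgroups with non-$p$-divisible successive quotients. For a torsion-free group $G$, the index $[G:pG]$ is unchanged on passing to a subgroup of finite index. So dp-finiteness passes to subgroups of finite index, as well as to convex subgroups and quotients. Each discrete component contributes a factor $p$ to $[\Gamma:p\Gamma]$, so a dp-finite group has finitely many discrete components.

An element $\delta>0$ generates a discrete component if and only if
\begin{equation}\label{gen}
\text{there is no $\epsilon$ with }\delta<4\epsilon<3\delta .
\end{equation}
Two such elements generate the same component if and only if each is less than twice the other. Hence the number of discrete components, when finite, depends only on the theory of $\Gamma$. Following \cite{J4}, call $\Gamma$ \emph{$\Zz$-less} if it has none.

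The following is known (compare \cite[\S6.6]{GR} and the appendix of \cite{J4}). We include its deduction from two general theorems.

\begin{lemma}\label{cot}
Let $\Oo_1\subseteq\Oo_2$ be the valuation rings of an extension of valued fields of residue characteristic $0$. Suppose $\Oo_1$ has $\Zz$-less value group. Then the cotangent complex $L_{\Oo_2/\Oo_1}$ is concentrated in degree $0$, and $\Omega_{\Oo_2/\Oo_1}$ is flat.
\end{lemma}
\begin{proof}
By \cite[Theorems~6.5.8 and~6.5.20]{GR}, the first claim holds for every extension of valued fields of characteristic $0$, and the second holds when the smaller field is algebraically closed. Extend the valuations to the algebraic closures, with rings $\bar\Oo_1\subseteq\bar\Oo_2$. The first claim makes $\Omega_{\Oo_2/\Oo_1}\otimes\bar\Oo_2\to\Omega_{\bar\Oo_2/\Oo_1}$ injective. So it suffices to show that $\Omega_{\bar\Oo_1/\Oo_1}=0$, for then the target is the torsion-free module $\Omega_{\bar\Oo_2/\bar\Oo_1}$.

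We may assume $\Oo_1$ is strictly henselian. Then $\bar\Oo_1$ is spanned over $\Oo_1$ by $1$ and elements $y$ with $v(y)>0$ and $y^m\in\Oo_1$ for some $m$. By $\Zz$-lessness, choose $b\in\Oo_1$ with $(1-1/m)v(y)\le v(b)\le v(y)$. Let $z=y/b$. Then $z^{m-1}dz=0$ and $z^{m-1}$ divides $b$, so $dy=b\,dz=0$.
\end{proof}

\section{Dense subrings of valuation rings}\label{s:dense}
In this section, $T\supseteq\Qq$ is an enriched henselian $W$-domain with fraction field $K\neq T$. We assume that $T$ is dense in $\Oo=\tilde T$ for the valuation topology, and that its value group $\Gamma$ is $\Zz$-less. We call such a ring a \emph{dense ring}. Note that $T$ and $\Oo$ have the same residue field $k$.

\begin{proposition}\label{dense}
If the enriched field $k$ is NIP, then $T$ is NIP. If $k$ and $\Gamma$ are dp-finite, then $T$ is dp-finite.
\end{proposition}

We first put $T$ in a normal form. Let $(F,\Oo_F)$ denote the completion of $(K,\Oo)$. It is henselian, and $K$ is algebraically closed in it.

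\begin{lemma}\label{form}
After replacing $T$ by an elementarily equivalent enriched ring, there are
\begin{itemize}
\item a finite-dimensional local $F$-algebra $Q=F\oplus\nn$, with projection $\pi:Q\to F$,
\item an open $\Oo_F$-subalgebra $\Lambda\subseteq Q$, and
\item a dense ring embedding $K\subseteq Q$, on which $\pi$ is the natural map $K\to F$,
\end{itemize}
such that $T=K\cap\Lambda$.
\end{lemma}
\begin{proof}
Assume $T$ is countable. Let $Q$ be the completion of $K$ for the ring topology with basic neighborhoods $aT$, $a\ne0$. Let $\Lambda=\varprojlim T/aT$ be the closure of $T$, so that $T=K\cap\Lambda$. There is a natural map $\pi:Q\to F$.

Choose $1=a_0,a_1,\ldots\in T$ such that the ideals $a_jT$ form a decreasing neighborhood basis of $0$. By density, every element of $\Oo_F$ is a sum $\sum a_jt_j$ with $t_j\in T$. This series also converges in $\Lambda$, so $\pi(\Lambda)=\Oo_F$. Let $I=\Lambda\cap\ker\pi$. Modulo $a\Lambda$, each element of $I$ is congruent to an element of $T\cap a\Oo$. By Lemma~\ref{nil}, $I^N=0$, where $N=n^2$ and $n=\br(T)$. Thus $Q$ is local, with nilpotent maximal ideal $\nn=KI$ and residue field $F$.

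\emph{Step 1: we may assume that $\Lambda\to\Oo_F$ has a continuous section.} Regard all the above objects, including the powers $I_j=I^j$, as one structure. Take an $\aleph_1$-saturated elementary extension, denoted by stars. Let $\Oo_1\subseteq\Oo_2$ be the valuation rings of countable subfields of $F^*$, the first with $\Zz$-less value group. We claim that any ring homomorphism $\Oo_1\to\Lambda^*$ lifting the inclusion into $\Oo_F^*$ extends to such a homomorphism on $\Oo_2$.

Lift successively through the square-zero extensions $\Lambda^*/I_{j+1}^*\to\Lambda^*/I_j^*$ of $\Oo_1$-algebras. By Lemma~\ref{cot}, the obstruction lies in $\operatorname{Ext}^1_{\Oo_2}(\Omega,M)$, where $\Omega=\Omega_{\Oo_2/\Oo_1}$ is countable and flat, and $M=I_j^*/I_{j+1}^*$. Write $\Omega=P_0/P_1$ with $P_0$ countable and free. Extending a map $P_1\to M$ to $P_0$ amounts to solving countably many linear equations in $M$. Any finitely many have a solution, as $P_1$ is pure in $P_0$. By saturation they all do. So the Ext group vanishes, proving the claim.

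Starting from $\Qq$, use the claim to build a chain of countable elementary substructures, with compatible sections, where the section on each member takes values in the next. The union has a section $s$. It is continuous: if $a\in T$ and $b\in a\Oo_F$, then $s(b)\in a\Lambda+I$, so $s(b^N)\in a\Lambda$. In the union we still have $\Lambda/a\Lambda=T/aT$ and $\Oo_F/a\Oo_F=\Oo/a\Oo$. Replace $T$ by its version in the union, and extend $s$ to the completions.

\emph{Step 2: $\dim_FQ$ is finite.} The section makes $Q$ a Hausdorff topological $F$-algebra, with the sets $b\Lambda$, $b\in F^\times$, as a neighborhood basis of $0$. Let $W\subseteq Q$ be a subspace of finite dimension $d$. As $F$ is complete, $W$ has the product topology \cite[VI, \S5.2]{Bou}. So there are a free $\Oo_F$-module $L\subseteq W\cap\Lambda$ of rank $d$ and a non-zero $b\in\Oo_F$ with $W\cap b\Lambda\subseteq\mm_{\Oo_F}L$. Hence $k^d$ is an $\Oo_F$-subquotient of $\Lambda/b\Lambda$. This ring is a quotient of $T$. Filtering it by the powers of $I$ shows that its breadth over $\Oo_F$ is at most $nN$. Therefore $d\le nN$.
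\end{proof}

After scaling a basis $e_1,\ldots,e_d$ of $\nn$, the module $\Lambda_0=\Oo_F\oplus\bigoplus\Oo_Fe_j$ is an open subring of $\Lambda$. By Lemma~\ref{densefield}, $K\cap\Lambda_0$ has finite breadth and fraction field $K$, and it maps onto $k$. By Fact~\ref{breadth}(3), it suffices to prove Proposition~\ref{dense} for this smaller ring. So assume $\Lambda=\Lambda_0$.

Let $\mathcal Q$ be the ring $Q$ with a predicate for $\Lambda$, and with the relations of $k$ pulled back to $\Lambda$. Let $\mathcal K$ be the substructure on $K$, which is the enriched pair $(K,T)$. The structure $\mathcal Q$ is definable in the enriched valued field $F$. Its topology is definable in $\mathcal Q$, using the sets $u\Lambda$ for $u\in Q^\times$. We do \emph{not} name the subfield $F$ in $\mathcal Q$.

\begin{lemma}\label{thin}
If $X\subseteq Q^m$ is definable in $\mathcal Q$ and has empty interior, then $\pi(X)$ is not Zariski dense in $F^m$.
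\end{lemma}
\begin{proof}
By Fact~\ref{qe}, a non-zero polynomial $G$ over $F$ vanishes on $X\subseteq F^m\times\nn^m$. Suppose the lemma fails. In some elementary extension of $F$, there is a point $c$ of $X$ with $\pi(c)$ algebraically independent over $F$. Let $L_0$ be generated over $F$ by all the coordinates of $c$.

After a further elementary extension, the valuation has a non-trivial coarsening $w$ that is trivial on $L_0$. Name $w$ and pass to an $\aleph_1$-saturated extension. Now $w$ has a cross-section, and a coefficient field $L\supseteq L_0$. By \cite{Kap}, a maximal immediate extension for $w$ is a Hahn field $F'=L((t^\Delta))$. By Fact~\ref{qe}, $F'$ is an elementary extension for the original enriched valuation. Write $Q'=Q\otimes_FF'$, and similarly $\Lambda'$, $\nn'$ and $X'$.

Choose $F$-derivations $D_1,\ldots,D_m$ of $L$ with $D_i\pi(c_j)=\delta_{ij}$. Extend them coefficientwise to $F'$, and $Q$-linearly to $Q'$. For $\nu\in(\nn\otimes_F\mm_w)^m$, let $D_\nu=\sum\nu_iD_i$. This derivation raises the $\nn'$-adic filtration, so it is nilpotent. It maps $\Lambda'$ into $\nn\otimes_F\mm_w\subseteq\Lambda'$. Hence $\exp(D_\nu)$ is a ring automorphism of $Q'$ which preserves $\Lambda'$, fixes $Q$, and induces the identity modulo $\nn'$. Therefore $\exp(D_\nu)c\in X'$.

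The formula $\nu\mapsto\exp(D_\nu)c-c$ defines a polynomial self-map of $(\nn')^m$. Its differential at $0$ is $\nu\mapsto(\sum_i\nu_iD_ic_j)_j$. This is unipotent, because $D_ic_j\equiv\delta_{ij}$ modulo $\nn'$. So the map is dominant. The allowed $\nu$ are Zariski dense, so $G(\pi(c),-)$ vanishes identically on $(\nn')^m$. This contradicts the algebraic independence of $\pi(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Take a $|Q|^+$-saturated elementary extension of $(\mathcal Q,F,K)$, denoted by stars. Consider pairs of finite tuples $a,a'$ from $K^*$ with the same type over $Q$ in $\mathcal Q^*$. We claim that they form a back-and-forth system on $\mathcal K^*$. Let $b\in K^*$.

First suppose $b$ is algebraic over $K(a)$. Choose $b'\in Q^*$ such that $ab$ and $a'b'$ have the same type over $Q$. Then $b'$ is a root of a separable polynomial over $K^*$. Since $\pi(K^*)$ is algebraically closed in $F^*$, and simple roots lift uniquely along $\pi$, we get $b'\in K^*$.

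Next suppose $b$ is transcendental over $K(a)$. We show that every $Qa$-definable set $Y\subseteq Q^*$ containing $b$ has non-empty interior. Otherwise, let $t$ be a transcendence basis of $a$ over $K$. The set $Y$ has finitely many conjugates over $Qt$, and their union has empty interior by Fact~\ref{qe}. So $(t,b)$ lies in a $Q$-definable set all of whose fibers over the $t$-coordinates have empty interior. By Lemma~\ref{thin}, $\pi(t,b)$ is algebraically dependent over $F$. But $F$ and $\pi(K^*)$ are linearly disjoint over $\pi(K)$, by elementarity. This contradicts the independence of $(t,b)$ over $K$.

Now move the type of $b$ over $Qa$ to a type over $Qa'$. Each formula in it still defines a set with interior, so it is realized in the dense set $K^*$. By saturation, the whole type is realized in $K^*$. This proves the claim.

Thus the type of a tuple over $Q$ in $\mathcal Q^*$ determines its type in $\mathcal K^*$. By compactness, each formula of $\mathcal K$ agrees on $K^*$ with a formula of $\mathcal Q$ with parameters. Any shattered set or ict-pattern in $\mathcal K^*$ therefore gives one in $\mathcal Q^*$. As $\mathcal Q$ is definable in $F$, Fact~\ref{transfer} finishes the proof.
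\end{proof}

\section{Cutting up the spectrum}\label{s:cut}

\begin{proposition}\label{cut}
Let $R$ be a henselian $W$-domain, not a field. Suppose its value group is $\aleph_1$-saturated and has finitely many discrete components. Then there are primes $0=\pp_0\subsetneq\cdots\subsetneq\pp_r=\mm_R$ such that each $S=R[\pp_i,\pp_{i+1}]$ is of one of two types:
\begin{description}
\item[(A)] $S$ has Krull dimension $1$.
\item[(B)] $S$ has $\Zz$-less value group, $\mm_S$ is the union of the smaller primes, and $\mm_S$ is dense in $\mm_{\tilde S}$.
\end{description}
\end{proposition}
\begin{proof}
Call an interval $\pp\subsetneq\qq$ \emph{good} if $R[\pp,\qq]$ is a valuation ring with $\Zz$-less value group, and \emph{bad} otherwise. Subintervals of good intervals are good. By Lemma~\ref{mult} and the hypothesis on components, the number of pairwise non-overlapping bad intervals is bounded.

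If $[\pp,\qq]$ is good, the maximal ideal of $R[\pp,\qq]$ equals its own square. By Lemma~\ref{nil}(3),
\begin{equation}\label{inside}
\mm_{R[\pp,\qq]}\subseteq R/\pp .
\end{equation}
If $[\qq,\rr]$ is also good, then $R[\pp,\rr]$ is therefore the composite of the two valuation rings, and $[\pp,\rr]$ is good.

Call $\pp$ \emph{critical} if all intervals starting at $\pp$ are bad, or all intervals ending at $\pp$ are bad. This includes $0$ and $\mm_R$. There are finitely many critical primes.

A closed interval $[\pp,\qq]$ containing no critical prime is good. Indeed, let $\rr$ be the union of the primes $\rr'\subseteq\qq$ with $[\pp,\rr']$ good. Such primes exist because $\pp$ is not critical. Some interval ending at $\rr$ is good, so $[\pp,\rr]$ is good. Some interval starting at $\rr$ is good, so $\rr=\qq$.

Let the $\pp_i$ be the critical primes, together with their immediate successors and predecessors where these exist. By saturation, there is a component strictly between any two components. So no prime has both an immediate successor and an immediate predecessor. It follows that if $S$ is not of type (A), then $\pp_i$ has no immediate successor and $\pp_{i+1}$ has no immediate predecessor. All intervals strictly inside $[\pp_i,\pp_{i+1}]$ are good. This gives the first two conditions in (B).

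For density, let $x=y/z\in\mm_{\tilde S}$ with $y,z\in S$, and let $0\ne a\in\mm_S$. Choose primes $0\ne\pp'\subsetneq\qq'\ne\mm_S$ of $S$ with $az\notin\pp'$ and $x\in\tilde\qq'$. The image of $x$ in $\Frac(S/\pp')$ lies in the maximal ideal of the valuation ring $S[\pp',\qq']$. By \eqref{inside}, it lies in $S/\pp'$. So $x\in\mm_S+\tilde\pp'\subseteq\mm_S+a\tilde S$.
\end{proof}

\section{Coefficient fields}\label{s:coef}
A \emph{coefficient field} of a local ring is a subfield mapping onto the residue field. In a henselian local $\Qq$-algebra, every subfield extends to a coefficient field. The extension is unique if the residue field is algebraic over the subfield. By lifting a transcendence basis, it follows that coefficient fields lift along surjections of such algebras.

Let $R$ be an $\aleph_1$-saturated ring as in Theorem~\ref{main}(1), not a field. Let $n=\br(R)$ and $N=n^2$. Put $\cc(\mm_R)=\mm_R$, and for a non-maximal prime $\pp$ put
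\[ \cc(\pp)=\bigcap_{s\in R\setminus\pp}sR . \]
This is a proper ideal of $R_\pp$ contained in $R$. It contains $\pp^NR_\pp$ by Lemma~\ref{nil}. By finite breadth, $R_\pp/\cc(\pp)$ is a local Artinian ring.

Fix consecutive primes $\pp\subsetneq\qq$ from Proposition~\ref{cut}. Let $S=R[\pp,\qq]$ and
\[ \bar R=R/\cc(\pp)\ \subseteq\ A=R_\qq/\cc(\pp)\ \subseteq\ Q=R_\pp/\cc(\pp),\qquad Q'=R_\qq/\cc(\qq). \]
The residue field $\kappa=\Frac S$ of $Q$ has characteristic $0$. The ring $A$ is a nilpotent extension of $S$, so it is henselian. The natural surjection $\rho:A\to Q'$ satisfies
\begin{equation}\label{ker}
\mm_A^N\subseteq\ker\rho\subseteq\bar R .
\end{equation}

\begin{proposition}\label{coef}
Let $F'$ be a coefficient field of $Q'$. There are a coefficient field $F$ of $Q$ and local subrings $T_0\subseteq T\subseteq F$, with the same maximal ideal, such that:
\begin{enumerate}
\item $T_0\subseteq A$, and $\rho$ induces an isomorphism $T_0/\mm_T\to F'$.
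\item $F$ is finite over $\Frac T$, and $T/\mm_T$ is finite over $T_0/\mm_T$.
\item $T$ is a henselian valuation ring with value group $\Zz$ or $\Rr$, or a dense ring with the same value group as $S$.
\end{enumerate}
If $F'$ has positive characteristic, then $T=T_0$ is a discrete valuation ring.
\end{proposition}
\begin{proof}
\emph{Type (A).} Let $w:Q\to\Rr\cup\{\infty\}$ be induced by the valuation of $\tilde S$. Fix $a\in\qq\setminus\pp$. By Lemma~\ref{nil}(2), $\cc(\pp)=\bigcap_ja^jR$. By saturation, $\bar R$ is $a$-adically complete.

It suffices to find a spherically complete subfield $E\subseteq Q$, with value group isomorphic to $\Zz$ or $\Rr$ and of finite index in $w(\kappa^\times)$, whose valuation ring $T=T_0$ satisfies (1). Indeed, $\kappa/E$ then has finite ramification index and finite residue degree, so it is finite. Take $F$ to be the coefficient field containing $E$.

Suppose first that $w$ is discrete. By \eqref{ker} and Lemma~\ref{nil}(2), the powers of $\ker\rho$ define the same topology as the ideals $a^j\bar R$. So $\rho^{-1}(F')$ is a complete local ring. By Cohen's structure theorem \cite{Coh}, it receives a homomorphism, inducing the identity on $F'$, from $F'[[t]]$ with $t\mapsto a^N$, or from a Cohen ring of $F'$. The uniformizer maps to a unit of $Q$, so this is an embedding. Let $T$ be its image. This covers the case where $F'$ has positive characteristic.

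Now suppose that $w$ is not discrete. Then $\mm_A$ contains elements of arbitrarily small value. Otherwise $w(\mm_A)\ge\epsilon>0$, and among $n+1$ elements of $\kappa$ with distinct values in $[0,\epsilon)$, none would be an $S$-linear combination of the others. By \eqref{ker}, $w(\bar R)$ is dense in $\Rr_{\ge0}$.

Lift $F'$ to a coefficient field $k_0$ of $A$. Choose $E$ maximal among the subfields of $Q$ which contain $k_0$, have divisible value group, and have valuation ring $\Oo_E\subseteq A$. The maximal ideal $\mm_E$ of $\Oo_E$ equals its own square. So $\mm_E\subseteq\ker\rho\subseteq\bar R$, and (1) holds. As $A$ is henselian, it contains the henselization of $\Oo_E$. Thus $E$ is henselian. Two claims remain.

\emph{Claim 1: $w(E^\times)=\Rr$.} Suppose $\gamma>0$ is not in $w(E^\times)$. We seek $y_1,y_2,\ldots\in\bar R$ with $y_{m+1}^{m+1}=y_m$ and $w(y_m)=\gamma/m!$, such that for $b\in\mm_E$,
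\[ w(b)<\gamma/m!\implies y_m\in b\bar R,\qquad w(b)>\gamma/m!\implies b\in y_m\bar R . \]
Elements of $\mm_E$ with distinct values are comparable under divisibility in $\bar R$, so countably many $b$ suffice. The requirements are thus a countable partial type in $R$, in which $w(y_m)=\gamma/m!$ is expressed by approximating inequalities.

Consider a finite part, with largest index $m$. Put $y_m=b_0u$. Here $b_0\in\Oo_E$ has value just below $\gamma/m!$ (or $b_0=1$ if $\mm_E=0$), and $u\in\bar R$ has value close to $\gamma/m!-w(b_0)$. The other $y_l$ are then powers $b_0^eu^e$. The conditions $y_l\in b\bar R$ are clear. For a condition $b\in y_l\bar R$, write $b/b_0^e$ as a product of $N$ elements of $\mm_E$ of equal value. This value exceeds $w(u^e)$ if the approximations are close enough. Then $u^e$ divides $b/b_0^e$ by Lemma~\ref{nil}(2). By saturation, the $y_m$ exist.

Since $w(E^\times)$ is divisible, the displayed conditions put every monomial $by_m^j$ of positive value ($b\in E$, $j\in\Zz$) in $\mm_A$. The terms of a polynomial in $y_m$ over $E$ have distinct values. So each non-zero such polynomial is a monomial times an element of $1+\mm_A$. Hence $E(y_1,y_2,\ldots)$ is a subfield of $Q$ contradicting the maximality of $E$.

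\emph{Claim 2: $E$ is spherically complete.} Otherwise, take a pseudo-Cauchy sequence $(a_j)_{j<\omega}$ in $\mm_E$ with no pseudo-limit in $E$. We may assume that the differences $b_j=a_{j+1}-a_j$ have strictly increasing values. The cosets $a_j+b_j\bar R$ are nested, so by saturation they have a common element $x$. As $E$ is henselian of residue characteristic $0$, the sequence has no algebraic pseudo-limit \cite{Kap}. Factoring a non-zero $f\in E[X]$ into linear factors gives
\[ f(a_j+b_jX)\in f(a_j)\,(1+\mm_E[X])\quad\text{for large }j . \]
Thus $f(x)\in E^\times(1+\mm_A)$, and $E(x)$ contradicts the maximality of $E$.

\medskip
\emph{Type (B).} Give $Q$ the ring topology with basic neighborhoods $uA$, $u\in Q^\times$. It is non-discrete. It is Hausdorff by \eqref{ker} and the definition of $\cc(\pp)$.

The field $\kappa$ is uncountable. Indeed, for $a\in\qq\setminus\pp$, saturation provides $a$-adic limits in $R$ for all series $\sum\epsilon_ja^j$ with $\epsilon_j\in\{0,1\}$, and these are distinct modulo $\pp$. There are at most $|\kappa|$ basic open sets in $Q$, and each has image of size $|\kappa|$ in $\kappa$. By transfinite induction, choose a point in each, so that the residues are algebraically independent. These points lie in a coefficient field $F$, which is therefore dense in $Q$.

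Let $\Oo\subseteq F$ correspond to $\tilde S\subseteq\kappa$, and let $S_0=F\cap A$. The elements of $\Oo$ are integral over $A$. By Lemma~\ref{densefield}, $S_0$ is a henselian $W$-domain of breadth at most $n$ with integral closure $\Oo$. By density, $\rho(S_0)=Q'$ and $\mm_{S_0}$ is dense in $\mm_\Oo$. Lift $F'$ to a coefficient field $k_0$ of $S_0$. Let $k_1$ be the coefficient field of $\Oo$ containing $k_0$. It is finite over $k_0$. Put $S_1=S_0[k_1]$.

Let $\rr$ be a non-zero non-maximal prime of $S_0$. By density, the henselian rings $(S_0)_\rr$ and $\Oo_{\tilde\rr}$ have the same residue field. Hensel's lemma gives $k_1\subseteq(S_0)_\rr$, so $S_1\subseteq(S_0)_\rr$. Any finitely many elements of $\mm_{S_1}$ therefore lie in $\rr(S_0)_\rr$ for some such $\rr$. By Lemma~\ref{nil}(3), $\mm_{S_1}^N\subseteq\mm_{S_0}$. So $I=\mm_{S_1}^{N^2}$ is contained in $\ker\rho$.

Take $T=k_1+I$ and $T_0=k_0+I$. The ring $S_1/I$ is finite-dimensional over $k_1$, so $T$ has finite breadth by Lemma~\ref{pull}. Its integral closure is $\Oo$. It is dense in $\Oo$ because $\mm_\Oo=\mm_\Oo^{N^2}$. Thus $T$ is a dense ring, and (1)--(3) hold.
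\end{proof}

\section{The classification theorems}\label{s:proof}
The ``only if'' directions of Theorem~\ref{main} hold because $k$ and $\tilde R$ are interpretable in $R$. For the converses, we may assume that $R$ is $\aleph_1$-saturated and not a field. Let $K=\Frac R$.

\subsection{Characteristic zero}
Read ``tame'' as ``NIP'' for Theorem~\ref{main}(1), and as ``dp-finite'' for Theorem~\ref{main}(2). In the second case, $\Gamma$ has finitely many discrete components, and the value groups of all the rings $R[\pp,\qq]$ are dp-finite, by Fact~\ref{oag}. If moreover $\tilde R$ is finitely ramified, then $k$ is finite \cite[Fact~8.1]{J}.

Take $\pp_0,\ldots,\pp_r$ from Proposition~\ref{cut}, and let $Q_i=R_{\pp_i}/\cc(\pp_i)$. Thus $Q_0=K$ and $Q_r=k$. By descending induction, we construct coefficient fields $F_i\subseteq Q_i$ and subrings $P_i\subseteq F_i\cap(R/\cc(\pp_i))$ such that
\[ \br_{P_i}(F_i)<\infty\quad\text{and}\quad (F_i,P_i)\text{ is tame}. \]
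Start with $P_r=F_r=k$.

Given $F_{i+1}$ and $P_{i+1}$, apply Proposition~\ref{coef} with $F'=F_{i+1}$ to obtain $F_i$, $T$ and $T_0$. Let
\[ P_i=\{x\in T_0:\rho(x)\in P_{i+1}\}. \]
Then $P_i\subseteq R/\cc(\pp_i)$ by \eqref{ker}. The residue field of $T$ is a finite extension of $F_{i+1}$. So it has finite breadth over $P_{i+1}$, and it is tame when enriched with a predicate for $P_{i+1}$. The enriched ring $T$ is then tame, by Fact~\ref{transfer} or Proposition~\ref{dense}. (Mixed characteristic occurs only for $i=r-1$, where the enrichment is trivial.) The ring $P_i$ is definable in this enriched ring. By Lemma~\ref{pull}, it has finite breadth and fraction field $\Frac T$. Since $F_i$ is finite over $\Frac T$, the induction step is complete.

Finally, $(K,P_0)$ is tame, $K$ has finite breadth over $P_0$, and $R$ is a $P_0$-submodule of $K$. By Fact~\ref{breadth}(3), $R$ is tame.

\subsection{Positive characteristic}
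It remains to prove Theorem~\ref{main}(2) when $K$ has characteristic $p$. The field $K$ is dp-finite. It is perfect, since otherwise some map $(x,y)\mapsto x^p+ty^p$ would embed $K^2$ into $K$. By \cite{KSW}, it has no finite extension of degree divisible by $p$. This property passes to residue fields. It also passes to subfields of finite index: they are perfect, and the Sylow $p$-subgroups of their absolute Galois groups are finite, hence trivial by the Artin--Schreier theorem.

Let $q$ range over the powers of $p$. Put $R^{(q)}=\{x^q:x\in R\}$ and $P=\bigcap_qR^{(q)}$. By Frobenius, each $R^{(q)}$ has breadth $n=\br(R)$, fraction field $K$, integral closure $\tilde R$ and residue field $k$. The rings $R^{(q)}$ are definable and decreasing. By saturation and Lemma~\ref{nil}(1), $P$ has the same four properties. So $P$ is a perfect henselian $W$-domain. By Fact~\ref{breadth}(3), it suffices to show that $P$ is dp-finite.

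Apply Proposition~\ref{cut} to $P$, and let $S=P[\pp_i,\pp_{i+1}]$. We claim that every $y\in\mm_{\tilde S}$ lies in $S$.

In type (A), take roots to write $y=az$ with $0\ne a\in\mm_S$ and $z\in\tilde S$. Choose a non-zero $b\in S$ with $bz\in S$. Then $b^{1/q}z^{1/q}\in S$, so Lemma~\ref{nil}(1) gives $b^{n/q}S[z^{1/q}]\subseteq S$. In particular, $b^{n/q}z\in S$. For large $q$, Lemma~\ref{nil}(2) applied to a root of $a$ gives $a\in b^{n/q}S$. Hence $y\in S$.

In type (B), fix $q\ge n^2$ and let $z=y^{1/q}$. Choose $a\ne0$ with $aS[z]\subseteq S$. By density, $z=s+e$ with $s\in S$ and $e\in S[z]\cap a\tilde S$. Lemma~\ref{nil}(2) for $S[z]$ gives $e^q\in aS[z]$. Hence $y=s^q+e^q\in S$.

Thus $\mm_{\tilde S}=\mm_S$. This ideal equals its own square, so it lies in $P/\pp_i$ by Lemma~\ref{nil}(3). Consequently $P/\pp_i$ is the preimage of $P/\pp_{i+1}$ in the henselian valuation ring $\tilde S$. The residue field of $\tilde S$ is finite over $\Frac(P/\pp_{i+1})$. Its value group is dp-finite, and its fraction field has no finite extension of degree divisible by $p$. Starting from $k$, descending induction and Fact~\ref{transfer} show that each $P/\pp_i$ is dp-finite. This completes the proof of Theorem~\ref{main}. \qed

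\subsection{Consequences}
\begin{proof}[Proof of Theorem~\ref{A}]
All residue fields of $R$ are infinite, so the conditions are necessary by \cite[Lemma~5.6, Proposition~6.1]{J}. Conversely, dp-finite valuation rings are henselian \cite{J6}. So the conditions make $R$ an equicharacteristic henselian $W$-domain, and Theorem~\ref{main}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Necessity is \cite[Theorem~5.9, Corollary~7.6, Theorems~7.8 and~8.2]{J}. Conversely, let $R$ be a one-dimensional henselian local Noetherian domain of characteristic $0$. It has finite breadth \cite[Lemma~7.2]{J}. By the Krull--Akizuki theorem, $\tilde R$ is a discrete valuation ring, so it has residue characteristic $0$ or is finitely ramified. Theorem~\ref{main}(1) now gives Theorem~\ref{C}. In cases (2) and (3) of Theorem~\ref{B}, $\tilde R$ is dp-finite by Fact~\ref{transfer}, and Theorem~\ref{main}(2) applies.
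\end{proof}

\section{Infinitely many discrete components}
We prove Theorem~\ref{D} by encoding one integer at each discrete component.

Let $\Gamma=\bigoplus_{i\ge0}\Zz\gamma_i$, ordered so that $0<\gamma_0\ll\gamma_1\ll\cdots$. Let $H$ be the Hahn field $\Cc((\Gamma))$, with monomials $t_i$ of value $\gamma_i$. Let $F\subseteq H$ be the henselization of $\Cc(t_0,t_1,\ldots)$. Define a $\Cc$-derivation $\partial:F\to H^2$ by
\[ \partial t_0=0,\qquad \partial t_i=\exp(t_{i-1})\cdot(1,i)\quad(i\ge1). \]
For a monomial $\mu$ of positive value, we have $\partial\mu\in F^2+\Oo_H^2$. Indeed, write $\mu=t_i^e\mu'$, with $e\ge1$ and $\mu'$ in the earlier variables. The only term of $\partial\mu$ that can have negative value is $\mu'\partial t_i$, when $e=1$. There we can truncate the exponential series. Since $\Oo_F$ is ind-\'etale over the $\Cc$-algebra generated by these monomials,
\begin{equation}\label{rational}
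\partial\Oo_F\subseteq F^2+\Oo_H^2 .
\end{equation}

Let $S=F[[t^2,t^3]]$, which has breadth $2$. Identify $Q=S/t^4F[[t]]$ with $F\oplus F^2$, where $F^2=Ft^2\oplus Ft^3$ is an ideal of square zero. Put
\[ \Lambda=\{(a,\nu)\in Q: a\in\Oo_F,\ \nu-\partial a\in\Oo_H^2\}. \]
This is a subring, and it maps onto $\Oo_F$ by \eqref{rational}. So $\br_\Lambda(Q)\le3$. Let $R\subseteq S$ be the preimage of $\Lambda$. By Lemma~\ref{pull}, $R$ has breadth at most $6$. Its integral closure is $\Oo_F+tF[[t]]$. This is a henselian valuation ring with residue field $\Cc$, so it is NIP.

The ring $F[[t]]$ is defined by the condition $tx^2\in\tilde R$, and $S$ is the localization of $R$ at $R\cap tF[[t]]$. So $R$ interprets $Q$, $\Lambda$ and $(F,\Oo_F)$.

For $\lambda\in\Oo_F$, let $\Lambda_\lambda=\Lambda+F\cdot(0,(1,\lambda))$. These sets are uniformly definable. Let $\Delta_i$ be the group generated by $\gamma_0,\ldots,\gamma_{i-1}$, and give elements of $Q$ the value of their image in $F$. Let $X$ be the set of $\lambda\in\Oo_F$ with the following property:
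\begin{quote}
For some $i\ge1$, there is $x\in Q$ with $v(x)\in\gamma_i+\Delta_i$ such that $x/s\in\Lambda_\lambda$ for all $s\in\Lambda$ with $v(s)\in\Delta_i$.
\end{quote}
The set $X$ is definable. Indeed, \eqref{gen} defines the union of the cosets $\gamma_i+\Delta_i$, and $\Delta_i=\{\epsilon:2|\epsilon|<v(x)\}$.

To compute $X$, let $\ell(\nu)=\nu_2-\lambda\nu_1$ and $\theta(a,\nu)=\ell(\nu-\partial a)$. Then $\theta:Q\to H$ is a derivation, and
\[ \Lambda_\lambda=\{x\in Q: v(x)\ge0,\ \theta(x)\in\Oo_H\}. \]
Let $J_i=\{h\in H:v(h)>\Delta_i\}$. By the quotient rule, the condition on $x$ says exactly that $\theta(x)\in J_i$.

Write $x=(t_iu,\nu)$ with $v(u)\in\Delta_i$. Applying \eqref{rational} to $u$ or $1/u$ shows that $t_i\ell(\partial u)\in F+J_i$. So a suitable $\nu$ exists if and only if
\[ u\,(i-\lambda)\exp(t_{i-1})\in F+J_i . \]
Modulo $J_i$, the residue field of $F$ is algebraic over $\Cc(t_0,\ldots,t_{i-1})$, and $\exp(t_{i-1})$ is transcendental over it. Hence this condition holds exactly when $\lambda-i\in J_i$. The image of $X$ in the residue field $\Cc$ is therefore the set of positive integers, and $R$ interprets arithmetic. \qed

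\end{document}
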